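\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian stationary spheres and their Gauss map]{On the Gauss map
of Hamiltonian stationary Lagrangian spheres in products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castro, Torralbo and Urbano stated that a product of two complete orientable
surfaces of constant curvatures $c_1>c_2$ contains a Hamiltonian stationary
Lagrangian sphere only when $c_1,c_2>0$, and that this sphere is unique. We
give a short elementary proof of the classification by showing that such a
sphere has a Gauss map which is an anticonformal diffeomorphism. We also
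correct the statement: the conclusion $c_2>0$ is false. The sphere exists
exactly when $c_1>0$, and it is always unique up to congruence in the
universal cover.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold of a K\"ahler manifold is {\it Hamiltonian
stationary}, in the sense of Oh \cite{O}, if Hamiltonian deformations do not
change its volume to first order. Let $H$ be its mean curvature vector, $J$
the ambient complex structure and $*$ the Hodge operator of the induced
metric. For a surface, the condition is
\begin{equation}\label{EL}
d{*\alpha}=0,\qquad\text{where }\ \alpha(X)=2\langle H,JX\rangle .
\end{equation}

In a K\"ahler--Einstein surface the {\it Maslov form} $\alpha$ is also closed,
so on a sphere \eqref{EL} forces $H=0$. The first ambient spaces in which to
look for non minimal spheres are therefore the products
$\Sigma_1\times\Sigma_2$ of complete surfaces of constant curvatures
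$c_1>c_2$. They were studied by Castro, Torralbo and Urbano. Their main result
\cite[Theorem 1]{CTU} asserts that if such a product contains a Hamiltonian
stationary Lagrangian sphere, then $c_1>0$, $c_2>0$, and the sphere is
congruent to an explicit example $\Phi_0$.

{\it The assertion $c_2>0$ is false}: in suitable coordinates the same example
makes sense for $c_2\le 0$ (see section 4). In this paper we prove the other
assertions, and extend existence and uniqueness to the missing cases.

We write $M_c$ for the complete simply connected surface of curvature $c$,
realized as $\{\zeta\in\C : 1+c|\zeta|^2>0\}$, with $\infty$ added if $c>0$,
and with the metric $4|d\zeta|^2/(1+c|\zeta|^2)^2$. Two immersions are {\it
congruent} if they differ by a reparametrization and a holomorphic isometry of
the target.

\begin{theorem}\label{main}
Let $\Sigma_1$ and $\Sigma_2$ be complete connected oriented surfaces of
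constant Gauss curvatures $c_1>c_2$.
\begin{enumerate}
\item There is a Hamiltonian stationary Lagrangian immersion of a sphere in
$\Sigma_1\times\Sigma_2$ if and only if $c_1>0$.
\item The lift of any such immersion to the universal cover
$M_{c_1}\times M_{c_2}$ is congruent to
\begin{equation}\label{Phi0}
\Phi_0:\Sp^2\to M_{c_1}\times M_{c_2},\qquad
\Phi_0(z,x)=\frac{1}{\sqrt{c_1-c_2}}\left(\frac{iz}{x},\ \bar z\right),
\end{equation}
where $\Sp^2=\{(z,x)\in\C\times\R : |z|^2+x^2=1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $c_j>0$, then $\Sigma_j=M_{c_j}$. So no lift is needed when $c_2>0$. For
$c>0$ the map
\[
\zeta\mapsto\frac{1}{1+c|\zeta|^2}
\left(2\zeta,\ \frac{1-c|\zeta|^2}{\sqrt c}\right)
\]
is an isometry from $M_c$ onto the sphere of radius $1/\sqrt c$ in
$\C\times\R$. It turns the two components of \eqref{Phi0} into
\begin{gather*}
\frac{1}{c_1-c_2x^2}\left(2\sqrt{c_1-c_2}\;ixz,\
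\frac{(2c_1-c_2)x^2-c_1}{\sqrt{c_1}}\right),\\
\frac{1}{c_1-c_2x^2}\left(2\sqrt{c_1-c_2}\;\bar z,\
\frac{c_1-2c_2+c_2x^2}{\sqrt{c_2}}\right).
\end{gather*}
Hence, for $c_2>0$, part (2) is exactly part (2) of \cite[Theorem 1]{CTU}.
\end{remark}

The only earlier proof known to us is the one in \cite{CTU}. It starts from
two holomorphic quadratic differentials, in the tradition of Hopf and of
Abresch and Rosenberg \cite{AR}. From their vanishing it deduces that the
sphere has Willmore energy $8\pi$ in $\R^6$. It then uses a self-intersection
count, the equality case of the Li--Yau inequality and the Hoffman--Osserman
classification of minimal surfaces of total curvature $-4\pi$. This leaves a
one-parameter family of candidates, on which \eqref{EL} is tested.

We keep the two differentials, which are due to \cite{CTU}, and need none of
the later steps. The reason is a choice of frame, made in section 2: since
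$c_1\neq c_2$, a multiple of $\alpha$ corrects the connection of each factor
to a flat one. In the resulting global frame, the vanishing of the first
differential defines a map $g$ to the Riemann sphere, and the vanishing of the
second says that $g$ is antiholomorphic (section 3.1). Its critical values
would fill whole circles, so there are none. This gives both $c_1>0$ and
uniqueness (section 3.2). The example is checked in section 3.3. Beyond the
structure equations, we use only the basic topology and function theory of the
Riemann sphere.

The map $g$ is modelled on the Gauss map of constant mean curvature surfaces,
as used by Kenmotsu \cite{K} in $\R^3$, and by Daniel and Mira \cite{DM} and
Meeks, Mira, P\'erez and Ros \cite{MMPR} in three-dimensional Lie groups. The
function $R$ below plays the part of the $H$-potential of \cite{MMPR}. Moving
frames were applied to Hamiltonian stationary surfaces by H\'elein and Romon
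\cite{HR}. No result of these papers is needed here.

\section{Preliminaries}

Maps from a sphere lift to the universal cover, so we take $\Sigma_j=M_{c_j}$.
Multiplying the ambient metric by $c_1-c_2$, and the coordinates $\zeta$ by
$\sqrt{c_1-c_2}$, we assume from now on that
\[
c_1-c_2=1 .
\]

Let $\Phi=(\phi_1,\phi_2):\Sigma\to M_{c_1}\times M_{c_2}$ be a smooth map of
an oriented surface. We regard $\phi_j^*TM_{c_j}$ as a Hermitian line bundle,
with $i$ acting as $J$. A local unit section $E_j$ defines a complex $1$-form
$\xi_j$ and a real $1$-form $\rho_j$ by
\[
d\phi_j=\xi_jE_j,\qquad \nabla E_j=i\rho_jE_j .
\]
The area form of $M_{c_j}$ pulls back to
$\Omega_j=\frac i2\,\xi_j\wedge\bar\xi_j$, and the structure equations are
\begin{equation}\label{structure}
d\xi_j=-i\rho_j\wedge\xi_j,\qquad d\rho_j=-c_j\Omega_j .
\end{equation}

Suppose that $\Phi$ is a Lagrangian immersion, so that $\Omega_1+\Omega_2=0$.
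A positive orthonormal frame $e_1,e_2$ of $\Sigma$ is then a unitary frame of
the ambient space. Hence the matrix $(\xi_j(e_k))$ is unitary, and we write
its determinant locally as $e^{i\theta}$. Equivalently,
$\xi_1\wedge\xi_2=e^{i\theta}dA$, or $e_1\wedge e_2=e^{i\theta}E_1\wedge E_2$
in the complex exterior square. If $\sigma$ is the second fundamental form,
then $\langle\sigma(\cdot,\cdot),J\cdot\rangle$ is totally symmetric, and so
\[
\nabla_X(e_1\wedge e_2)
=i\sum_k\langle\sigma(X,e_k),Je_k\rangle\,e_1\wedge e_2
=i\alpha(X)\,e_1\wedge e_2 .
\]
This gives the classical formula for the Lagrangian angle (compare \cite{HL}):
\begin{equation}\label{angle}
\alpha=d\theta+\rho_1+\rho_2 .
\end{equation}

\begin{proposition}\label{frame}
Let $\Phi$ be a Lagrangian immersion of a simply connected surface. There are
global unit sections $E_1,E_2$ for which, writing $\xi=\xi_1$,
\begin{equation}\label{gauge}
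\rho_1=c_1\alpha,\qquad \rho_2=-c_2\alpha,\qquad \bar\xi_2=*\xi .
\end{equation}
Moreover,
\begin{equation}\label{system}
d\xi=-ic_1\,\alpha\wedge\xi,\qquad
d{*\xi}=-ic_2\,\alpha\wedge{*\xi},\qquad
d\alpha=-\tfrac i2\,\xi\wedge\bar\xi .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{structure} and \eqref{angle},
$d\alpha=-c_1\Omega_1-c_2\Omega_2=-\Omega_1$. So $\rho_1-c_1\alpha$ is closed
for any local choice of $E_1$, that is, the unitary connection
$\nabla-ic_1\alpha$ on $\phi_1^*TM_{c_1}$ is flat. As $\Sigma$ is simply
connected, this connection has a global parallel unit section $E_1$, and then
$\rho_1=c_1\alpha$.

Define $E_2$ by $E_1\wedge E_2=e_1\wedge e_2$; the right side does not depend
on the positive orthonormal frame. Now $\theta=0$, so
$\rho_2=\alpha-\rho_1=-c_2\alpha$. Also $(\xi_j(e_k))\in SU(2)$, which gives
$\bar\xi_2(e_1)=-\xi_1(e_2)$ and $\bar\xi_2(e_2)=\xi_1(e_1)$, that is,
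$\bar\xi_2=*\xi$. Substituting \eqref{gauge} in \eqref{structure} gives the
first two equations in \eqref{system}, and the third is $d\alpha=-\Omega_1$.
\end{proof}

\section{Proof of the Theorem}

In sections 3.1 and 3.2, $\Phi$ is a Hamiltonian stationary Lagrangian
immersion of an oriented sphere $\Sigma$, framed as in
Proposition \ref{frame}. With its induced conformal structure $\Sigma$ is the
Riemann sphere, so it carries no nonzero holomorphic quadratic differential.

\subsection{Hopf differentials and the Gauss map}

In a local complex coordinate $w$ we have $*dw=-i\,dw$, and we can write
\begin{align*}
\xi&=i(a\,dw+\bar b\,d\bar w), & *\xi&=a\,dw-\bar b\,d\bar w,\\
\alpha&=i(q\,dw-\bar q\,d\bar w), & *\alpha&=q\,dw+\bar q\,d\bar w .
\end{align*}
The forms $a\,dw$, $b\,dw$ and $q\,dw$ are globally defined. The induced
metric is $2(|a|^2+|b|^2)|dw|^2$, so $a$ and $b$ have no common zero.

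Below, $\bar b_w$ means $\partial_w(\bar b)$, and similarly for other
functions. The coefficients of $dw\wedge d\bar w$ in \eqref{system} and
\eqref{EL} give
\begin{align*}
\bar b_w-a_{\bar w}&=c_1(\bar qa+q\bar b), &
\bar q_w+q_{\bar w}&=\tfrac12(|a|^2-|b|^2),\\
-\bar b_w-a_{\bar w}&=c_2(\bar qa-q\bar b), &
\bar q_w-q_{\bar w}&=0 .
\end{align*}
With $s=c_1+c_2$, these equations become
\begin{equation}\label{abq}
2a_{\bar w}=-s\bar qa-q\bar b,\qquad
2b_{\bar w}=s\bar qb+q\bar a,\qquad
4q_{\bar w}=|a|^2-|b|^2 .
\end{equation}
It follows that $(ab)_{\bar w}=\frac12q(|a|^2-|b|^2)=(q^2)_{\bar w}$. Thus
{\it the differential $\Theta=(ab-q^2)\,dw^2$ is holomorphic}, and therefore
\[
ab=q^2 .
\]
Consequently there is a smooth map $g:\Sigma\to\C\cup\{\infty\}$, which we
call the {\it Gauss map}, such that
\[
g=q/a\quad\text{where }a\neq0,\qquad 1/g=q/b\quad\text{where }b\ne0 .
\]
It equals $\infty$ exactly at the zeros of $a$, and $0$ exactly at those of
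$b$.

Consider the real function
\[
R(\zeta)=1+2s|\zeta|^2+|\zeta|^4,\qquad\text{with }\
R_\zeta=2\bar\zeta\,(s+|\zeta|^2).
\]
Where $a\neq0$ we have $q=ag$ and $b=ag^2$, and we claim that
\begin{equation}\label{key}
4a_{\bar w}=-|a|^2R_\zeta(g),\qquad 4g_{\bar w}=\bar a\,R(g).
\end{equation}
The first equation is the first one in \eqref{abq}. The second follows from
\[
4a\,g_{\bar w}=4q_{\bar w}-4g\,a_{\bar w}
=|a|^2\bigl(1-|g|^4+gR_\zeta(g)\bigr)=|a|^2R(g).
\]
Using \eqref{key}, with $R$ and its derivatives evaluated at $g$, we get
\[
4(a\,g_w)_{\bar w}
=-|a|^2R_\zeta\,g_w+a\,\bigl(\bar a\,R(g)\bigr)_w
=aR\,\bar a_w+|a|^2R_{\bar\zeta}\,\bar g_w=0 .
\]
In the last step we used the conjugates of \eqref{key}, namely
$4\bar a_w=-|a|^2R_{\bar\zeta}$ and $4\bar g_w=aR$.

The substitution $(a,b,q)\mapsto(-b,-a,-q)$ preserves \eqref{abq} and the
relation $ab=q^2$. So, where $b\ne0$, the same formulas hold with $(-b,1/g)$
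in place of $(a,g)$. Since $a\,g_w=-b\,(1/g)_w$ where $ab\neq0$, {\it the
differential
\[
\Xi=a\,g_w\,dw^2=-b\,(1/g)_w\,dw^2
\]
is defined and holomorphic on all of $\Sigma$}. Hence $\Xi=0$, which means
that {\it $g$ is antiholomorphic}.

\subsection{Consequences: the sign of $c_1$ and uniqueness}

Every $1$-form on a sphere has a zero. Applying this to the real parts of
$a\,dw$ and $b\,dw$, we see that $g$ takes both values $\infty$ and $0$. Being
a nonconstant antiholomorphic map, $g$ is onto and has finitely many critical
points.

Suppose that $R(\zeta_0)=0$. Then $\zeta_0\neq0$, and $R$ vanishes on the
circle $|\zeta|=|\zeta_0|$. By \eqref{key}, each of the infinitely many points
that $g$ sends to this circle is critical, a contradiction. As $R(0)=1$, we
conclude that $R>0$ on $\C$. In particular,
\[
4c_1=2+2s=R(1)>0 .
\]

Now \eqref{key} and its version for $(-b,1/g)$ show that $g$ has no critical
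points. So it is a covering of the sphere, hence a diffeomorphism. We identify
$\Sigma$ with $\C\cup\{\infty\}$ by means of the holomorphic coordinate
$w=\bar g$. Then \eqref{key} gives $a=4/R(w)$. Since $q=a\bar w$ and
$b=a\bar w^2$, we obtain
\[
\xi=\frac{4i\,(dw+w^2\,d\bar w)}{R(w)},\qquad
\alpha=\frac{4i\,(\bar w\,dw-w\,d\bar w)}{R(w)} .
\]
By \eqref{gauge}, {\it in this parametrization the forms $\xi_j$ and $\rho_j$
do not depend on $\Phi$}.

These forms determine $\phi_j$ up to an orientation preserving isometry of
$M_{c_j}$. Indeed, $E_j$ is a lift of $\phi_j$ to the unit tangent bundle of
$M_{c_j}$, and $(\operatorname{Re}\xi_j,\operatorname{Im}\xi_j,\rho_j)$ is the
pullback by $E_j$ of the canonical coframe of that bundle. Orientation
preserving isometries preserve this coframe and act transitively on the
bundle. So two lifts with the same forms can be made to agree at one point.
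They then agree everywhere, since along any path they solve the same ordinary
differential equation.

We have shown that {\it $c_1>0$, and any two Hamiltonian stationary Lagrangian
spheres in $M_{c_1}\times M_{c_2}$ are congruent}.

\subsection{Existence}

It remains to check that, for $c_1>0$, the map $\Phi_0=(iz/x,\bar z)$ is a
Hamiltonian stationary Lagrangian immersion. On $\Sp^2$ put
\[
D=x^2+c_1|z|^2=1+c_2|z|^2 .
\]
The first expression shows that $D>0$, and then the second shows that
$\bar z\in M_{c_2}$, whatever the sign of $c_2$. The map $iz/x$ into
$M_{c_1}=\C\cup\{\infty\}$ is smooth, because $z$ and $x$ have no common zero.

On $M_c\setminus\{\infty\}$, the unit vector field pointing in the positive
real direction has the forms
\[
\xi=\frac{2\,d\zeta}{1+c|\zeta|^2},\qquad
\rho=-\frac{2c\operatorname{Im}(\bar\zeta\,d\zeta)}{1+c|\zeta|^2}.
\]
We use this field in both factors, and work on the dense set $xz\ne0$ with
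$(z,x)=(e^{it}\sin u,\cos u)$, oriented by $du\wedge dt$. Then
\begin{align*}
\xi_1&=\frac{2ie^{it}}{D}\,(du+i\sin u\cos u\,dt), &
\rho_1&=-\frac{2c_1\sin^2u}{D}\,dt,\\
\xi_2&=\frac{2e^{-it}}{D}\,(\cos u\,du-i\sin u\,dt), &
\rho_2&=\frac{2c_2\sin^2u}{D}\,dt .
\end{align*}
Hence $\Omega_1=-\Omega_2=4D^{-2}\sin u\cos u\,du\wedge dt$. With
$\lambda=4(1+x^2)/D^2$ we also have
\[
|\xi_1|^2+|\xi_2|^2=\lambda\,(du^2+\sin^2u\,dt^2),\qquad
\xi_1\wedge\xi_2=\lambda\sin u\,du\wedge dt .
\]
By continuity, $\Phi_0$ is a Lagrangian immersion of all of $\Sp^2$, whose
induced metric is $\lambda$ times the round one. The last formula says that
$\theta=0$, so \eqref{angle} gives
\[
\alpha=-\frac{2\sin^2u}{D}\,dt,\qquad *\alpha=\frac{2\sin u}{D}\,du .
\]
As $D$ depends only on $u$, equation \eqref{EL} holds on a dense set, hence
everywhere. Composing $\Phi_0$ with the covering map gives a Hamiltonian
stationary Lagrangian sphere in any product $\Sigma_1\times\Sigma_2$ with
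these curvatures. This proves Theorem \ref{main}. \qed

\section{The spheres with $c_2\le0$}

The simplest counterexample to the assertion $c_2>0$ in \cite[Theorem 1]{CTU}
is the case $c_1=1$, $c_2=0$ of \eqref{Phi0}. With the standard metrics on the
unit sphere and on $\C$, it is the polynomial map
\[
\Sp^2\to\Sp^2\times\C,\qquad
(z,x)\mapsto\bigl((2ixz,\ 2x^2-1),\ 2\bar z\bigr).
\]

Symmetry gives a second check that the Lagrangian immersion $\Phi_0$ is
Hamiltonian stationary for every sign of $c_2$. The rotations $t\mapsto t+t_0$
are induced by holomorphic isometries of the target, so they preserve
$\alpha$. The reflection $t\mapsto-t$ is induced by the antiholomorphic
isometry $(\zeta_1,\zeta_2)\mapsto(-\bar\zeta_1,\bar\zeta_2)$, so it changes
the sign of $\alpha$. Hence $\alpha=f(u)\,dt$ for some function $f$, and every
such form satisfies \eqref{EL}.

Finally, we locate the error in \cite[section 3.2]{CTU}. The case $c_2\leq0$
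is excluded there by applying Bochner's formula to $X=JH$. On a closed surface
of Gauss curvature $K$, that formula reads
\[
\int_\Sigma\bigl(K|X|^2+|\nabla X|^2-(\operatorname{div}X)^2\bigr)\,dA
=\int_\Sigma|dX^\flat|^2\,dA ,
\]
and in \cite{CTU} the right side is taken to be zero. But
$X^\flat=-\alpha/2$, and $d\alpha=-\Omega_1$ does not vanish identically.

\end{document}
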